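\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\lieg{{\mathfrak g}}
\newcommand\liea{{\mathfrak a}}
\newcommand\liek{{\mathfrak k}}
\newcommand\liep{{\mathfrak p}}
\newcommand\lien{{\mathfrak n}}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\SL{\mathrm{SL}}
\newcommand\SU{\mathrm{SU}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\re{\operatorname{Re}}
\newcommand\tr{\operatorname{tr}}
\newcommand\lr[1]{\langle #1\rangle}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cW{\mathcal W}
\newcommand\bI{\mathbf I}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[A uniform Casselman--Wallach theorem]{Matrix coefficients and\\ a uniform Casselman--Wallach theorem}
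\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Sobolev gap of a Harish-Chandra module is the number of derivatives lost in passing from one Banach completion to another. We prove that it is bounded in terms of the group and of the rate of growth of the completions, independently of the module. This settles the uniform finiteness problem of Bernstein, Ganguly, Kr\"otz, Kuit and Sayag for all real reductive groups and for modules of any length. The proof rests on a twisting by a finite dimensional representation, which makes any prescribed boundary value the leading term of a matrix coefficient. For $\SL(2,\CC)$ the same twisting shows that every infinite dimensional irreducible unitary representation has gap exactly $2$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{intro}

Let $G$ be a real reductive Lie group in the class of Harish-Chandra, with Cartan decomposition $G=K\exp\liep$. We fix an invariant bilinear form on $\lieg$, positive on $\liep$ and negative on $\liek$, and we put $\|k\exp X\|=e^{|X|}$. Let $\Omega$ and $\Omega_K\ge0$ be the Casimir elements of $G$ and $K$. For $\tau\in\hat K$ we denote by $\lr\tau^2$ the eigenvalue of $1+\Omega_K$ on $\tau$.

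A Harish-Chandra module is a finitely generated admissible $(\lieg,K)$-module $V$. We write $V[\tau]$ for its isotypic components and $\tilde V$ for its contragredient. Given $d\ge0$, a norm $p$ on $V$ will be called a {\em $d$-norm} if
\begin{enumerate}
\item[i)] the completion of $V$ carries a continuous representation $\pi$ of $G$ whose module of $K$-finite vectors is $V$,
\item[ii)] $p(\pi(g)v)\le C\|g\|^d\,p(v)$, for some $C$ and all $g$, $v$.
\end{enumerate}
Every Banach completion of $V$ comes from a $d$-norm for some $d$, and a unitary structure gives a $0$-norm. The Sobolev norms of $p$ are
$$p_s(v)=p\big((1+\Omega_K)^{s/2}v\big).$$
The {\em Sobolev gap} $s(V,d)$ is the infimum of the numbers $s\ge0$ such that any two $d$-norms $p,p'$ on $V$ satisfy $p'\le Cp_s$ for some $C$. It is $0$ if $V$ has no $d$-norm.

The globalization theorem of Casselman and Wallach (\cite{C}, \cite{W}), in the form given to it in \cite{BK}, says that $s(V,d)$ is finite. The gap was introduced in \cite{BGKKS} to make this theorem quantitative. There it is computed for the unitary dual of $\SL(2,\RR)$, and uniform bounds are proved for two families, the discrete series and the minimal principal series. Uniform finiteness in general is left open, even for irreducible unitary representations. Our main result establishes it.

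\begin{thm}\label{main}
There is a constant $c$, depending only on $G$, such that
$$s(V,d)\le c\,(1+d)$$
for every Harish-Chandra module $V$ and every $d\ge0$.
\end{thm}

In \cite{BGKKS} one may use any locally bounded submultiplicative weight in place of $\|g\|^d$. Such a weight is $O(\|g\|^d)$ for some $d$, so that case is included.

The linear dependence on $d$ cannot be improved. Indeed, let $p$ be a $d_0$-norm on an infinite dimensional $V$, and let $u_i$ be a basis of the elements of order at most $2k$ in $U(\lieg)$. Then $\sum_ip(u_iv)$ is a $(d_0+ck)$-norm that dominates $p_{2k}$. Hence $s(V,d_0+ck)\ge2k$.

\begin{cor}\label{morph}
There is a constant $c$, depending only on $G$, with the following property. Let $\psi:U\to V$ be a morphism of Harish-Chandra modules with $d$-norms $p$ and $q$, and let $s=c(1+d)$. Then there is $C$ such that $q(\psi u)\le Cp_s(u)$ for all $u\in U$, and every $v\in\psi(U)$ has a preimage $u$ with $p(u)\le Cq_s(v)$.
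\end{cor}

For one group we also find the exact value.

\begin{thm}\label{lorentz}
If $V$ is the module of an infinite dimensional irreducible unitary representation of $\SL(2,\CC)$, then $s(V,0)=2$.
\end{thm}

The idea of twisting appears in the treatment of the matrix valued spherical functions of $\SL(2,\CC)$ by Gr\"unbaum, Pacharoni and Tirao \cite{GPT}. They multiply a spherical function by the inverse of a finite dimensional representation $\Phi_\pi$ of the group. The twisted function is then determined by its leading coefficient $\eta$ at infinity. We use a different twisting, and an analogous leading coefficient, to bound matrix coefficients from below, uniformly in the $K$-type.

The paper is arranged as follows. Section \ref{prelim} fixes the notation and lists the facts that we quote.

In Section \ref{twist} we multiply the vectors of an induced module by a function made out of $\Phi(g)^{-1}$, where $\Phi$ is a finite dimensional representation. This turns any given boundary value into the leading term of a $K$-finite matrix coefficient, with no convergence condition on the parameter (Proposition \ref{lead}). In Section \ref{induced} we extract this term with a controlled number of derivatives. This proves the theorem for modules induced from discrete series. Section \ref{tempered} extends the result to tempered modules of any length.

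Section \ref{general} uses Proposition \ref{lead} again, to show that taking the leading coefficient is an exact functor. We then argue by induction on the real part of the Langlands parameter. The number of steps is bounded in terms of $G$, whatever the length of the module. Theorem \ref{lorentz} is proved in Section \ref{example}, and three estimates are postponed to the Appendix.

Several ideas come from earlier work. The passage from discrete series to induced modules, and then to Langlands quotients by a deformation of the intertwining operator, is the scheme of \cite{C} and \cite[Ch.~11]{W}. The comparison of norms and the use of approximate identities on the flag manifold are from \cite{BK}. Tensor products with finite dimensional representations play a related role in \cite{VW} and \cite{BK}. The link between leading coefficients and $\lien$-homology goes back to Casselman, Mili\v ci\'c \cite{M}, and Hecht and Schmid \cite{HS}. We do not use the Casselman--Wallach theorem itself.

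It is the number of derivatives that is uniform in Theorem \ref{main}. The constant $C$ in $p'\le Cp_s$ depends on the module and the norms, and we make no attempt to find the best value of $c$.

\section{Preliminaries}\label{prelim}

From now on $c$ denotes a positive constant that depends only on $G$. A constant $C$ may also depend on the modules, the norms, $d$, and any vectors that have been fixed. Both can change from line to line. For $d\ge1$ and quantities depending on $v\in V[\tau]$, we write $F_1\prec F_2$ if $F_1\le C\lr\tau^{cd}F_2$.

We shall use the following facts, see \cite{BK} and \cite{W}. A $d$-norm induces $d$-norms on submodules, on quotients and on $\tilde V$, and $d$-norms add on direct sums. The matrix coefficients $\lr{\pi(g)v,\tilde v}$, with $v\in V$ and $\tilde v\in\tilde V$, do not depend on the completion. The projection $P_\tau$ onto $V[\tau]$ has norm at most $C\lr\tau^c$, and $\sum_\tau\lr\tau^{-c}$ converges for large $c$.

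Let $\gamma(V,d)$ be defined like $s(V,d)$, but testing $p'\le Cp_s$ only on vectors that lie in a single $V[\tau]$. Summing over $\tau$ we get
\begin{equation}\label{gs}
\gamma(V,d)\le s(V,d)\le\gamma(V,d)+c .
\end{equation}
Clearly $\gamma(V,d)$ increases with $d$.

\begin{lem}\label{formal}
Let $\psi:U\to V$ be a morphism, and let $p,q$ be $d$-norms on $U,V$.
\begin{enumerate}
\item[i)] If $s>\min\{\gamma(U,d),\gamma(V,d)\}$, then $q(\psi u)\le C\lr\tau^sp(u)$ on $U[\tau]$.
\item[ii)] If $\psi$ is onto and $s>\gamma(V,d)+c$, then each $v\in V[\tau]$ has a preimage $u\in U[\tau]$ with $p(u)\le C\lr\tau^sq(v)$.
\item[iii)] If $V'\subset V$ is a submodule, then $\gamma(V,d)\le\gamma(V',d)+\gamma(V/V',d)+c$.
\item[iv)] If $V=V_1\oplus\dots\oplus V_m$, then $\gamma(V,d)=\max_i\gamma(V_i,d)$.
\end{enumerate}
\end{lem}
\begin{proof}
i) The restriction of $p\oplus q$ to the graph of $\psi$ is the $d$-norm $p+q\circ\psi$ on $U$, which we can compare with $p$. The quotient of $p\oplus q$ under $(u,v)\mapsto\psi u+v$ is a $d$-norm $q'$ on $V$ with $q'(\psi u)\le p(u)$, which we can compare with $q$.

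ii) Compare $q$ with the quotient norm of $p$, and apply $P_\tau$ to a preimage of nearly minimal norm.

iii) Let $q'$ be a second $d$-norm. Replacing it by $q+q'$ we may assume $q\le q'$. Let $v\in V[\tau]$ with $q(v)=1$. By ii) there is $v'\in V[\tau]$ with $v-v'\in V'$ and $q'(v')\le C\lr\tau^s$, for $s>\gamma(V/V',d)+c$. Then $q(v-v')\le C\lr\tau^s$, and it remains to compare $q$ with $q'$ on $V'$.

iv) For $\le$, apply i) to the projections $V\to V_i$. For $\ge$, extend norms from $V_i$ to $V$ by adding a fixed $d$-norm on the complement.
\end{proof}

Let $Q=LN$ be a parabolic subgroup with $L$ stable under the Cartan involution $\theta$. We write $L=M_QA_Q$ and $K_L=K\cap L$, and we let $\bar Q=L\bar N$ be the opposite subgroup. A linear form $\nu$ on $\liea_Q$ defines a character $e^\nu$ of $L$, and $\rho_Q$ is the half sum of the roots in $\lien$.

By the subrepresentation theorem, a Harish-Chandra module $Z$ for $L$ has a Hilbert completion $(\zeta,\mathcal Z)$ on which $K_L$ is unitary and $\liea_Q$ acts by bounded operators. The induced module $I_Q(Z)$ consists of the $K$-finite smooth functions $v:G\to\mathcal Z$ with
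\begin{equation}\label{equiv}
v(nlg)=e^{\rho_Q}(l)\,\zeta(l)v(g),
\end{equation}
and $\pi$ is right translation. We denote by $\|v\|$ the norm in $L^2(K,\mathcal Z)$. It is a $d$-norm if the norm of $\mathcal Z$ is, because the projection $G/K\to L/K_L$ along $N$ does not increase distances. The contragredient is $I_Q(\tilde Z)$, with
\begin{equation}\label{pairing}
\lr{v,\tilde v}=\int_K\lr{v(k),\tilde v(k)}\,dk=\int_{\bar N}\lr{v(\bar n),\tilde v(\bar n)}\,d\bar n .
\end{equation}
For every Harish-Chandra module $V$, the quotient $V/\lien V$ is a Harish-Chandra module for $L$. By Frobenius reciprocity, any $(\mathfrak l,K_L)$-map $V/\lien V\to Z\otimes e^{\rho_Q}$ is obtained from a morphism $V\to I_Q(Z)$ by evaluation at $1$.

We call a module {\em tempered} if its composition factors are. Its matrix coefficients then satisfy Harish-Chandra's weak inequality \cite[4.3.5, 5.1]{W}.

Finally we recall the Langlands classification (\cite[Ch.~IV]{BW}, \cite[Ch.~5]{W}). Fix a minimal parabolic subgroup $M_0A_0N_0$, with half sum $\rho$. Let $\lambda\in\liea_0^*$ be dominant, let $H_\lambda\in\liea_0$ be the dual vector, and let $Q=LN$ be the standard parabolic subgroup for which $L$ is the centralizer of $H_\lambda$. Let $Z$ be irreducible with $Z\otimes e^\lambda$ tempered.
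\begin{enumerate}
\item[(L1)] $I_Q(Z)$ has a unique irreducible submodule $J$. It is the unique irreducible quotient of $I_{\bar Q}(Z)$, and it is the image of the convergent integral $\cA v(g)=\int_Nv(ng)\,dn$. Every irreducible module $J$ arises in this way, for a unique $\lambda=\lambda_J$.
\item[(L2)] Each composition factor $J'$ of $I_Q(Z)/J$ has $|\lambda_{J'}|<|\lambda|$.
\item[(L3)] For $H\in\liea_0$ dominant, the matrix coefficients of $J$ at $\exp(-tH)$ are $O(e^{bt})$ as $t\to+\infty$, for all $b>(\lambda-\rho)(H)$.
\item[(L4)] If $v\in I_Q(Z)$ and $v(1)=0$, then the matrix coefficients of $v$ at $\exp(-tH_\lambda)$ are $o(e^{t(\lambda-\rho)(H_\lambda)})$.
\end{enumerate}
The last statement is a consequence of Langlands' limit formula.

\section{Twisting by a finite dimensional representation}\label{twist}

Let $Q=LN$ be a parabolic subgroup and $m=\dim\lien$. We consider the representation $\Phi=\bigwedge^m\Ad$, with the inner product defined by $\theta$, and a unit vector $e\in\bigwedge^m\lien$. Put
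\begin{equation}\label{hdef}
h(g)=\frac{(\Phi(g)^{-1}e,e)^2}{\|\Phi(g)^{-1}e\|^2}.
\end{equation}

\begin{lem}\label{h}
The function $h$ is left $Q$-invariant, right $K_L$-invariant and right $K$-finite. There is $\epsilon>0$ such that
$$0<h(\exp Y)\le C(1+|Y|)^{-\epsilon},\qquad Y\in\bar\lien .$$
\end{lem}
\begin{proof}
The line $\RR e$ is stable under $Q$, which gives the two invariance properties. On $K$ the denominator is $1$, so $h|_K$ is a matrix coefficient of $\Phi\otimes\Phi$. For $\bar n\in\bar N$ the numerator is $(e,\Phi(\theta\bar n)e)^2=1$. The unipotent group $\bar N$ acts freely on the orbit of $e$, and this orbit is Zariski closed. Therefore $Y$ is a polynomial function of $\Phi(\exp Y)^{-1}e$, and the estimate follows.
\end{proof}

Thus multiplication by $h$ preserves every module induced from $Q$, and it improves the decay along $\bar N$.

Let $H\in\liea_Q$ and $\kappa>0$ satisfy $\alpha(H)\ge\kappa$ for all roots $\alpha$ in $\lien$, and put $a_t=\exp(-tH)$. For a smooth function $v$ satisfying \eqref{equiv}, let $|v|_1=\sup_K\sum_j\|X_jv\|$, where $X_j$ is a basis of $\lieg$.

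\begin{prop}\label{lead}
For every $\tilde z\in\tilde Z$ there is a vector $\tilde v\in I_Q(\tilde Z)$ such that
$$\big|e^{t\rho_Q(H)}\lr{\pi(a_t)v,\tilde v}-\lr{\zeta(a_t)v(1),\tilde z}\big|\le Ce^{-\kappa t}\,\|\zeta(a_t)\|\,|v|_1$$
for all $t\ge0$ and all smooth $v$ satisfying \eqref{equiv}.
\end{prop}
\begin{proof}
There is $b\geq0$, depending only on $Z$, such that a continuous function $u$ satisfying \eqref{equiv} for $Z$ or $\tilde Z$ obeys
$$\|u(\exp Y)\|\le C(1+|Y|)^b\sup_K\|u\|,\qquad Y\in\bar\lien.$$
By Lemma \ref{h} we can choose $k$ so that $(1+|Y|)^{2b+1}h(\exp Y)^k$ is integrable on $\bar\lien$. Define
$$S(\tilde u)=\int_{\bar N}h(\bar n)^k\,\tilde u(\bar n)\,d\bar n .$$
This map commutes with $K_L$ and is continuous for the supremum norm on $K$. On continuous functions with compact support in $Q\backslash Q\bar N$ it takes every value in the completion of $\tilde Z$. Hence $S(I_Q(\tilde Z))$ is a dense $K_L$-stable subspace of $\tilde Z$, and by admissibility it equals $\tilde Z$. Choose $\tilde u\in I_Q(\tilde Z)$ with $S(\tilde u)=\tilde z$, and let $\tilde v=h^k\tilde u$.

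By \eqref{equiv} and \eqref{pairing},
$$e^{t\rho_Q(H)}\lr{\pi(a_t)v,\tilde v}=\int_{\bar N}\lr{\zeta(a_t)v(a_t^{-1}\bar na_t),\tilde v(\bar n)}\,d\bar n .$$
If $\bar n=\exp Y$, then $a_t^{-1}\bar na_t=\exp Y_t$ with $|Y_t|\le e^{-\kappa t}|Y|$. The function $Y_tv$ also satisfies \eqref{equiv}. Integrating it along $\exp sY_t$, $0\le s\le 1$, we get
$$\|v(\exp Y_t)-v(1)\|\le Ce^{-\kappa t}(1+|Y|)^{b+1}|v|_1 .$$
The assertion follows from the choice of $k$.
\end{proof}

\section{Modules induced from discrete series}\label{induced}

Let $P=MAN$ be a cuspidal parabolic subgroup and let $\sigma$ be a discrete series representation of $M$. The next lemma is proved in the Appendix.

\begin{lem}\label{ds}
Fix a nonzero $K\cap M$-finite vector $\tilde z$ of $\tilde\sigma$, and $d\ge1$. If all $K\cap M$-types $\mu$ occurring in a vector $z$ of $\sigma$ satisfy $\lr\mu\le T$, then
$$\|z\|\le CT^{cd}\sup_{m\in M}\|m\|^{-d}|\lr{\sigma(m)z,\tilde z}| .$$
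\end{lem}

\begin{prop}\label{ind}
Let $E$ be a finite dimensional $A$-module whose weights all have real part $-\lambda$, and let $V=I_P(\sigma\otimes E)$. If $d\ge1+|\lambda|$, then $\|\cdot\|$ is a $d$-norm on $V$ and $\gamma(V,d)\le cd$.
\end{prop}
\begin{proof}
The first assertion holds because the Hilbert norm of $\sigma\otimes E$ is a $d$-norm. Let $p$ be any $d$-norm on $V$. We claim that
\begin{equation}\label{half}
\|v\|\prec p(v),\qquad v\in V[\tau].
\end{equation}

Choose $H\in\liea$ with $|H|\le c$ and $\alpha(H)\ge1$ for the roots in $\lien$, and put $\xi=(\lambda-\rho_P)(H)$. Fix a $K\cap M$-finite vector $\tilde z$ of $\tilde\sigma\otimes E^*$, and let $\tilde v$ be given by Proposition \ref{lead}. For $m\in M$ and $k\in K$ consider
$$f(t)=\lr{\pi(a_tmk)v,\tilde v}.$$
Proposition \ref{lead}, applied to $\pi(mk)v$, gives
\begin{equation}\label{fasym}
f(t)=e^{-t\rho_P(H)}\lr{\zeta(a_t)\sigma(m)v(k),\tilde z}+O(e^{(\xi-1/2)t}).
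\end{equation}
The first term is an exponential polynomial whose exponents have real part $\xi$. We use \eqref{fasym} only to identify this term, so the implied constant is irrelevant.

Let $r$ be the least integer with $r\ge d|H|+|\xi|+2$. Thus $r\le cd$. The element $H$ satisfies a polynomial equation on $\tilde V/\bar\lien\tilde V$, and hence on $\tilde V/\bar\lien^r\tilde V$. So there is a nonzero polynomial $\varphi$ such that $\varphi(H)\tilde v$ is a finite sum of vectors $Y_1\cdots Y_r\tilde v'$, where the $Y_i\in\bar\lien$ are root vectors and $\tilde v'\in\tilde V$. Now
$$\varphi(\partial_t)f(t)=\lr{\pi(a_tmk)v,\varphi(H)\tilde v}.$$
We move the $Y_i$ over to $v$, using $|\Ad(a_tmk)^{-1}Y_i|\le Ce^{-t}\|m\|^c$, and we apply Lemma \ref{deriv}. The result is
$$|\varphi(\partial_t)f(t)|\le Be^{(d|H|-r)t},\qquad B=C\|m\|^{cd}\lr\tau^{cd}p(v).$$
The values $f^{(i)}(0)=\lr{\pi(mk)v,H^i\tilde v}$, $i<\deg\varphi$, are also bounded by $B$. By Lemma \ref{ode}, $f$ is the sum of an exponential polynomial with coefficients $O(B)$ and a function that is $O(e^{(\xi-1)t})$. The terms whose exponents have real part $\xi$ must add up to the first term of \eqref{fasym}. Setting $t=0$ in it we obtain
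$$|\lr{\sigma(m)v(k),\tilde z}|\le C\|m\|^{cd}\lr\tau^{cd}p(v).$$
Let $\tilde z$ run over the products of one fixed nonzero vector of $\tilde\sigma$ with a basis of $E^*$. The $K\cap M$-types $\mu$ in $v(k)$ satisfy $\lr\mu\le\lr\tau$. So Lemma \ref{ds}, with $cd$ in place of $d$, gives $\|v(k)\|\prec p(v)$ uniformly in $k$. This proves \eqref{half}.

The module $\tilde V=I_P(\tilde\sigma\otimes E^*)$ is of the same kind, so \eqref{half} holds for it and the dual norm $\tilde p$. Given $v\in V[\tau]$, the Hahn--Banach theorem followed by $P_\tau$ yields $\tilde u\in\tilde V[\tilde\tau]$ with $\lr{v,\tilde u}=p(v)$ and $\tilde p(\tilde u)\le C\lr\tau^c$. Hence $p(v)\le\|v\|\,\|\tilde u\|\prec\|v\|$. Together with \eqref{half} this proves the proposition.
\end{proof}

\section{Tempered modules}\label{tempered}

A tempered module can have arbitrary length, so repeated use of Lemma \ref{formal} iii) gives no uniform bound. We use the Plancherel theorem instead.

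Let $\cH$ be the Hecke algebra of $K$-finite distributions on $G$ supported in $K$. Its nondegenerate modules are the $(\lieg,K)$-modules. Let $I_\sigma$ be the common underlying $K$-module of the representations $\pi_{\sigma,\nu}=I_P(\sigma\otimes e^\nu)$. Consider the $\cH$-bimodule
$$\cF=\bigoplus_{P,\sigma}\mathcal S(i\liea_P^*)\otimes I_\sigma\otimes\tilde I_\sigma$$
of Schwartz families $F(\sigma,\nu)$ of operators of finite rank. Here $P$ runs over the standard cuspidal parabolic subgroups and $\sigma$ over the discrete series of $M_P$.

We quote the following from \cite{HC} and \cite{A}, see also \cite[Ch.~12, 13]{W}. With $\mu$ the suitably normalized Plancherel density, the wave packet
$$\cW F(g)=\sum_{P,\sigma}\int_{i\liea_P^*}\tr\big(\pi_{\sigma,\nu}(g)^{-1}F(\sigma,\nu)\big)\,\mu(\sigma,\nu)\,d\nu$$
lies in Harish-Chandra's Schwartz space for every $F\in\cF$. If $F$ commutes with the intertwining operators, then $\pi_{\sigma,\nu}(\cW F)=F(\sigma,\nu)$. Each $K$-type occurs in only finitely many $I_\sigma$.

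\begin{prop}\label{summand}
Every tempered Harish-Chandra module $V$ is a direct summand of a finite sum of modules $I_P(\sigma\otimes E)$, where the $E$ are finite dimensional $A_P$-modules with imaginary weights.
\end{prop}
\begin{proof}
For a finite set $S\subset\hat K$ let $P_S=\sum_{\tau\in S}P_\tau$, and put
$$F_S(\sigma,\nu)=e^{\pi_{\sigma,\nu}(\Omega)}P_S .$$
The scalar $\pi_{\sigma,\nu}(\Omega)$ equals $c_\sigma-|\nu|^2$ for a constant $c_\sigma$. So $F_S\in\cF$, and $F_S$ commutes with the intertwining operators. By the weak inequality, $K$-finite Schwartz functions act on $V$. We define
$$V\overset{\iota}{\longrightarrow}\cF\otimes_\cH V\overset{\varpi}{\longrightarrow}V,\qquad\iota(v)=F_S\otimes v,\qquad\varpi(F\otimes v)=\pi(\cW F)v,$$
where $S$ is any finite set containing the $K$-types of $v$. The map $\iota$ does not depend on $S$. It is $\cH$-linear, since a given $u\in\cH$ commutes with $F_S$ for large $S$. The map $\varpi$ is well defined and $\cH$-linear, since $\cW$ is a map of bimodules.

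The endomorphism $\varpi\iota$ preserves all submodules. Each composition factor of $V$ embeds in some $\pi_{\sigma,\nu}$, so $\varpi\iota$ acts on it by a nonzero scalar. Therefore $\varpi\iota$ is an automorphism.

On the other hand,
$$\cF\otimes_\cH V=\bigoplus_{P,\sigma}I_\sigma\otimes\mathcal E_\sigma,\qquad\mathcal E_\sigma=\big(\mathcal S(i\liea_P^*)\otimes\tilde I_\sigma\big)\otimes_\cH V.$$
Polynomials in $\nu$ act on $\mathcal E_\sigma$, and $\lieg$ acts on $I_\sigma\otimes\mathcal E_\sigma$ by the formulas of $\pi_{\sigma,\nu}$, which are polynomial in $\nu$. The annihilator of $V$ in the center of $U(\lieg)$ has finite codimension. Its image generates an ideal of finite codimension in the polynomials in $\nu$, and this ideal kills $\mathcal E_\sigma$. So $\mathcal E_\sigma$ is a union of finite dimensional $\liea_P$-modules $E$, and $I_\sigma\otimes E=I_P(\sigma\otimes E)$.

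If $\nu_0\notin i\liea_P^*$, there is an affine function vanishing at $\nu_0$ whose real part is a nonzero constant on $i\liea_P^*$. It is invertible on $\mathcal S(i\liea_P^*)$, so $\nu_0$ is not a weight of $E$. Finally, $V$ is finitely generated, so $\iota(V)$ lies in a finite sum of such modules.
\end{proof}

\begin{cor}\label{standard}
Let $Q=LN$ be a parabolic subgroup, let $\lambda\in\liea_Q^*$, and let $Z$ be a Harish-Chandra module for $L$ with $Z\otimes e^\lambda$ tempered. If $d\ge1+|\lambda|$, then $Z$ has a Hilbert $d$-norm and $\gamma(I_Q(Z),d)\le cd$.
\end{cor}
\begin{proof}
Apply Proposition \ref{summand} to the group $L$. The resulting embedding gives the norm on $Z$. By induction in stages, $I_Q(Z)$ is a summand of a finite sum of modules as in Proposition \ref{ind}. Now use Lemma \ref{formal} iv).
\end{proof}

\section{Reduction to induced modules}\label{general}

Fix an infinitesimal character $\chi$. If $J$ is irreducible with infinitesimal character $\chi$, then $-\lambda_J$ is the real part of the restriction of a representative of $\chi$ to some standard $\liea_Q$. So the number $n$ of possible values of $\lambda_J$ is at most $c$. We list them as $\lambda_1,\dots,\lambda_n$, in order of nondecreasing length.

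Let $\cM_j$ be the category of Harish-Chandra modules whose composition factors $J$ have infinitesimal character $\chi$ and $\lambda_J\in\{\lambda_1,\dots,\lambda_j\}$. In particular $\cM_0=\{0\}$.

Fix $j\ge1$. Let $\lambda=\lambda_j$, let $Q=LN$ be the corresponding parabolic subgroup, and put
$$H=H_\lambda,\qquad a_t=\exp(-tH),\qquad\xi=(\lambda-\rho)(H).$$
If $Q=G$, then $\lambda$ is central. All the $\lambda_i$ have the same central part, so $j=1$, and Corollary \ref{standard} applies directly to the modules in $\cM_1$. We therefore assume $Q\ne G$ until the proof of Theorem \ref{main}. Let $\kappa>0$ be the least value of $\alpha(H)$ for roots $\alpha$ in $\lien$.

For $V\in\cM_j$ let $V_\xi$ be the sum of the generalized eigenspaces of $-H$ in $V/\lien V$ whose eigenvalues have real part $\xi$. Let $\eta:V\to V_\xi$ be the projection. The next lemma shows that $\eta$ is the leading coefficient at infinity.

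\begin{lem}\label{eta}
Let $V\in\cM_j$ and $v\in V$. Then $\eta(v)=0$ if and only if $\lr{\pi(a_t)v,\tilde v}=o(e^{\xi t})$ for all $\tilde v\in\tilde V$. Moreover $J_\xi=0$ for the irreducible modules $J\in\cM_{j-1}$.
\end{lem}
\begin{proof}
Suppose that $v$ has a nonzero component in the part of $V/\lien V$ where the eigenvalues of $-H$ have real part $b$. Apply Frobenius reciprocity to that part, and then Proposition \ref{lead}. We find a matrix coefficient of $v$ that is a nonzero exponential polynomial, with exponents of real part $b$, plus $O(e^{(b-\kappa/2)t})$. It is not $o(e^{bt})$. This proves the ``if'' part.

With (L3) the same argument shows that, for an irreducible $J\in\cM_j$, all such $b$ satisfy
$$b\le(\lambda_J-\rho)(H)\le\xi .$$
The second inequality is strict unless $\lambda_J=\lambda$, by the Cauchy--Schwarz inequality. This gives the last assertion. Since $V\mapsto V/\lien V$ is right exact, it also gives $b\le\xi$ for all $V\in\cM_j$.

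For the converse, let $\beta<\infty$ be the infimum of the numbers $b$ such that all matrix coefficients of $V$ at $a_t$ are $O(e^{bt})$. Let $\varphi$ be the minimal polynomial of $-H$ on the image of $v$ in $V/\lien V$. Then $\varphi(-H)v=\sum X_iv_i$, with root vectors $X_i\in\lien$ for roots $\alpha_i$. So $f(t)=\lr{\pi(a_t)v,\tilde v}$ satisfies
$$\varphi(\partial_t)f=-\sum_ie^{-t\alpha_i(H)}\lr{\pi(a_t)v_i,X_i\tilde v}=O(e^{(\beta-\kappa/2)t}).$$
By Lemma \ref{ode}, $f$ is a solution of $\varphi(\partial_t)f_0=0$ plus $O(e^{(\beta-\kappa/3)t})$. As this holds for all $v$ and $\tilde v$, we get $\beta\le\max\{\xi,\beta-\kappa/3\}$, that is $\beta\le\xi$. If $\eta(v)=0$, the roots of $\varphi$ have real part less than $\xi$, and so $f=o(e^{\xi t})$.
\end{proof}

\begin{prop}\label{embed}
Let $V\in\cM_j$ and $Z=V_\xi\otimes e^{-\rho_Q}$. Then $Z\otimes e^\lambda$ is tempered, and the kernel and cokernel of the natural map $\phi:V\to I_Q(Z)$ belong to $\cM_{j-1}$.
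\end{prop}
\begin{proof}
The functor $V\mapsto V_\xi$ is right exact. The criterion of Lemma \ref{eta} is the same in a submodule as in the whole module, so the functor is exact on $\cM_j$.

Let $J\in\cM_j$ be irreducible with $\lambda_J=\lambda$, and write $J\subset I_Q(Z_0)$ as in (L1). Evaluation at $1$ maps $J$ onto $Z_0$ and factors through $J_\xi$. By (L4) and Lemma \ref{eta}, $v(1)=0$ implies $\eta(v)=0$. Hence $J_\xi\cong Z_0\otimes e^{\rho_Q}$.

It follows that $Z\otimes e^\lambda$ is tempered. It also follows that, for any $U\in\cM_j$, the length of $U_\xi$ is the number of composition factors of $U$ with parameter $\lambda$. By (L2), $I_Q(Z)$ belongs to $\cM_j$, and $I_Q(Z)_\xi$ has the same length as $Z$. The map $V_\xi\to I_Q(Z)_\xi$ is injective, because its composition with evaluation at $1$ is the identity. So it is bijective, and exactness gives the result.
\end{proof}

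For $Z$ as in Proposition \ref{embed} we write $I=I_Q(Z)$ and $\bar I=I_{\bar Q}(Z)$. We identify both, as $K$-modules, with the same space of functions on $K$. Put $Z_x=Z\otimes e^{-x\lambda}$. For $\re x>-1$ the integral in (L1) defines an intertwining operator
$$\cA(x):I_{\bar Q}(Z_x)\to I_Q(Z_x),$$
since its convergence requires only the weak inequality \cite[5.3.1]{W}. It is holomorphic in $x$ on each $K$-type, and it is compatible with a composition series of $Z$.

Let $U_0\subset I$ be the image of $\cA(0)$. By (L1) and (L2) we have $I/U_0\in\cM_{j-1}$. Moreover
\begin{equation}\label{contained}
U_0\subset\phi(V).
\end{equation}
Indeed, by (L1) every irreducible quotient of $\bar I$ has parameter $\lambda$. So the map $\bar I\to I/\phi(V)$ vanishes.

\begin{prop}\label{image}
Let $d\ge1+|\lambda|$, and suppose that $\gamma(U,d)\le c'd$ for all $U\in\cM_{j-1}$. Then $\gamma(U_0,d)\le(c'+c)d$.
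\end{prop}
\begin{proof}
First we show that $\cA(x)$ is generically invertible. We have
$$\cA(x)v(k)=\int_N\vartheta(n)^x\,v(nk)\,dn,$$
where $v$ is regarded as an element of $\bar I$ and $\vartheta(\bar nlk)=e^{-\lambda}(l)$. On $N$ the positive function $\vartheta$ has its only maximum at $1$, and it decays like a negative power of $\|n\|$. Hence $\cA(x)$, divided by $\int_N\vartheta^x\,dn$, tends to the identity on each $K$-type as $x\to+\infty$. So its determinant on each $K$-type is not identically zero.

Let $\bI=\bigoplus_\tau I[\tau]\otimes\CC[[x]]$, with the action of $\lieg$ given by $I_Q(Z_x)$, and define $\bar\bI$ in the same way. Then $\cA:\bar\bI\to\bI$ is injective, and it becomes bijective when $x$ is inverted. Choose finitely many $K$-types that generate $I$. By Nakayama's lemma on each $K$-type, they generate $\bI$ over $U(\lieg)$, $K$ and $\CC[[x]]$. Hence $x^k\bI\subset\cA\bar\bI$ for some $k\ge1$, and
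$$\cB=x^k\cA^{-1}:\bI\to\bar\bI$$
is a morphism.

The modules $I^m=\bI/x^m\bI$ and $\bar I^m=\bar\bI/x^m\bar\bI$ are induced from $Z\otimes\CC[x]/(x^m)$. By Corollary \ref{standard} they satisfy $\gamma\le cd$, {\em with $c$ independent of $m$}. We represent their elements by polynomials of degree less than $m$. The Hilbert norm of the coefficients is then a $d$-norm $\|\cdot\|$.

The cokernel $D=\bI/\cA\bar\bI$ is a quotient of $I^k$. Each $x^iD/x^{i+1}D$ is a quotient of $D/xD=I/U_0$. Therefore $D$ and $xD$ belong to $\cM_{j-1}$.

Let $v\in U_0[\tau]$, regarded as a constant element of $\bI$. Its class in $D$ lies in $xD$. We give $xD$ the restriction of the quotient norm of $D$, and we apply Lemma \ref{formal} ii) to the surjection $I^k\to xD$ defined by multiplication by $x$. This gives $v'\in I^k[\tau]$ and $u\in\bar\bI[\tau]$ with
$$v-xv'=\cA u,\qquad\|v'\|\prec\lr\tau^{c'd}\|v\| .$$
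Then $\cA(0)u(0)=v$ and $\cB(v-xv')=x^ku$. Lemma \ref{formal} i), applied to $\cB:I^{k+1}\to\bar I^{k+1}$, yields
$$\|u(0)\|\prec\lr\tau^{c'd}\|v\| .$$

Now let $p,p'$ be $d$-norms on $U_0$. We apply Lemma \ref{formal} i) to the maps $\bar I\to U_0$ and $U_0\to I$, using the bounds for $\bar I$ and $I$. We obtain
$$p'(v)\prec\|u(0)\|\prec\lr\tau^{c'd}\|v\|\prec\lr\tau^{c'd}p(v).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $j$ that
\begin{equation}\label{induction}
\gamma(V,d)\le c_jd\qquad\text{for }V\in\cM_j,\ d\ge1+|\lambda_j|,
\end{equation}
where $c_j$ depends only on $G$ and $j$. The case $Q=G$ has been dealt with. Otherwise, by \eqref{contained}, $V$ has a filtration with the three quotients
$$\ker\phi,\qquad U_0,\qquad\phi(V)/U_0 .$$
The first and the last belong to $\cM_{j-1}$. So Proposition \ref{image} and Lemma \ref{formal} iii) give \eqref{induction}, with $c_j=3c_{j-1}+c$ and $c_0=0$. Since $j\le n\le c$, the constants $c_j$ are bounded in terms of $G$.

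Now let $V\ne0$ be any module with a $d$-norm. By Lemma \ref{formal} iv) we may assume that it has a generalized infinitesimal character. Let $j$ be minimal with $V\in\cM_j$. Then $V$ has a composition factor $J$ with $\lambda_J=\lambda_j$, and $J$ has a $d$-norm. Its matrix coefficients at $a_t$ are thus $O(e^{td|\lambda_j|})$. By (L1) and Proposition \ref{lead}, one of them is not $o(e^{\xi t})$. Hence $\xi\le d|\lambda_j|$, which implies $|\lambda_j|\le d+|\rho|$. Therefore
$$\gamma(V,d)\le\gamma(V,1+d+|\rho|)\le c(1+d),$$
and \eqref{gs} completes the proof.
\end{proof}

Corollary \ref{morph} follows from Lemma \ref{formal} i) and ii) by summing over the $K$-types.

\section{Unitary representations of $\SL(2,\CC)$}\label{example}

Let $G=\SL(2,\CC)$ and $K=\SU(2)$, and let $Q$ be the upper triangular subgroup. In the notation of \cite{GPT}, the function \eqref{hdef} is
$$h(g)=\frac{|(\Phi_\pi(g)^{-1}e,e)|^2}{\|\Phi_\pi(g)^{-1}e\|^2}=\Big(\frac{|g_{22}|^2}{|g_{21}|^2+|g_{22}|^2}\Big)^4,$$
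where $\Phi_\pi$ is the fourth symmetric power and $e$ is a unit highest weight vector. We take $H=\frac12\operatorname{diag}(1,-1)$, so that $\kappa=\rho(H)=1$.

The infinite dimensional irreducible unitary representations are the principal and the complementary series \cite[Ch.~XVI]{Kn}. They are of the form $V=I_Q(\zeta)$, where $\zeta$ is a character with $|\zeta(a_t)|=e^{bt}$ and $0\le b<1$. The $K$-types $V[\ell]$ are irreducible, of dimension $\ell+1$. For $\ell\ge1$ the unitary norm on $V[\ell]$ is comparable to $\ell^b\|v\|$, uniformly in $\ell$. We write $\|v\|_\infty$ for the supremum over $K$.

\begin{proof}[Proof of Theorem \ref{lorentz}]
We begin with the upper bound. Let $p,p'$ be $0$-norms, and suppose that the $K$-types of $v$ satisfy $\lr\tau\le T$. Bernstein's inequality on $K$ gives $|v|_1\le CT\|v\|_\infty$. Applying Proposition \ref{lead} to the $K$-translates of $v$ we get
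$$\|v\|_\infty\le Ce^{(1-b)t}p(v)+CTe^{-t}\|v\|_\infty .$$
Taking $e^t$ to be a large constant times $T$, we obtain
\begin{equation}\label{sup}
\|v\|_\infty\le CT^{1-b}p(v).
\end{equation}
The same holds for $\tilde V$, with $-b$ in place of $b$.

If $\beta$ is smooth with compact support and $T\ge1$, the multiplier $\beta(\lr\tau^2/T^2)$ is convolution with a function whose norm in $L^1(K)$ is bounded independently of $T$. So it is bounded in every $0$-norm, uniformly in $T$. Take $\beta=1$ on $[0,1]$ and $\beta=0$ beyond $4$, and compose this multiplier with a functional given by the Hahn--Banach theorem. We get $\tilde u\in\tilde V$, with $K$-types $\lr\tau\le2T$, such that $\lr{v,\tilde u}=p'(v)$ and $\tilde p'(\tilde u)\le C$. Using \eqref{sup} for $v$ and for $\tilde u$,
$$p'(v)\le\|v\|_\infty\|\tilde u\|_\infty\le CT^2p(v).$$
Now decompose an arbitrary $v$ as $\sum_{i\ge0}v_i$ by smooth multipliers supported where $\lr\tau$ is comparable to $2^i$. Then $p(v_i)\le C2^{-is}p_s(v)$, and so $p'(v)\le Cp_s(v)$ for every $s>2$.

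For the lower bound fix $0\ne\tilde v\in\tilde V$, and let
$$p(v)=\sup_{g\in G}|\lr{\pi(g)v,\tilde v}| .$$
This is a $G$-invariant norm, continuous for the unitary norm, and hence it is a $0$-norm. For $g\in Ka_tK$ with $t\ge0$, and a fixed $\tilde u\in\tilde V$, the norm of $\tilde\pi(g^{-1})\tilde u$ in $L^1(K)$ is at most a constant times the zonal spherical function
$$\frac{\sinh bt}{b\sinh t}\le C(1+t)e^{-(1-b)t}.$$
Here the left hand side means $t/\sinh t$ if $b=0$. Applying $\Omega_K$ to $\tilde\pi(g^{-1})\tilde v$ costs at most a factor $Ce^{2t}$, since $\|\Ad(g)\|\le Ce^t$. Hence, for $v\in V[\ell]$ and $\ell\ge2$,
$$p(v)\le C\sup_{t\ge0}\,\min\{1,e^{2t}\ell^{-2}\}(1+t)e^{-(1-b)t}\|v\|_\infty\le C\ell^{\,b-1}\log\ell\,\|v\|_\infty .$$

Let $p'$ be the $0$-norm dual to $p$ under the invariant inner product. Then $p'(v)p(v)\ge C^{-1}\ell^{2b}\|v\|^2$, and therefore
$$\frac{p'(v)}{p(v)}\ge\frac{\ell^2}{C\log^2\ell}\,\frac{\|v\|^2}{\|v\|_\infty^2}.$$
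It remains to choose $v$. An orthonormal basis $u_i$ of $V[\ell]$ satisfies $\sum|u_i(k)|^2=\ell+1$. Let $v=(\ell+1)^{-1/2}\sum\pm u_i$, with independent random signs, so that $\|v\|=1$. By Bernstein's inequality, $\|v\|_\infty$ is at most twice the maximum of $|v|$ on a set of $O(\ell^3)$ points. By Hoeffding's inequality, some choice of signs gives $\|v\|_\infty\le C\sqrt{\log\ell}$. Thus $p'(v)/p(v)\ge C^{-1}\ell^2/\log^3\ell$, and $s(V,0)\ge2$.
\end{proof}

\section{Appendix}

We prove here the three estimates used above.

\begin{lem}\label{ode}
Let $\varphi$ be a nonzero polynomial, and let $b\in\RR$ be different from the real parts of its roots. Suppose that $|\varphi(\partial_t)f(t)|\le Be^{bt}$ for $t\ge0$, and that $|f^{(i)}(0)|\le B$ for $i<\deg\varphi$. Then $f=f_0+f_1$, where $f_0$ is an exponential polynomial with $\varphi(\partial_t)f_0=0$ and coefficients bounded by $CB$, and $|f_1(t)|\le CBe^{bt}$. The constant $C$ depends only on $\varphi$ and $b$.
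\end{lem}
\begin{proof}
Invert each factor $\partial_t-\mu$ of $\varphi(\partial_t)$ by integrating from $0$ if $\re\mu<b$, and from $+\infty$ otherwise. This gives a solution $f_1$ of $\varphi(\partial_t)f_1=\varphi(\partial_t)f$ whose derivatives of order less than $\deg\varphi$ are bounded by $CBe^{bt}$. The Cauchy data of $f_0=f-f_1$ at $0$ are then bounded by $CB$.
\end{proof}

\begin{lem}\label{deriv}
Let $p$ be a $d$-norm on $V$. Fix $\tilde v\in\tilde V$, and $u\in U(\lieg)$ of order at most $r$. Then
$$|\lr{\pi(g)uv,\tilde v}|\le C\|g\|^d\lr\tau^{r+c}p(v),\qquad g\in G,\ v\in V[\tau].$$
\end{lem}
\begin{proof}
The left invariant operator $\Delta=\Omega-2\Omega_K$ is elliptic. Let $k$ be the least integer with $2k>r+\dim G$. The interior elliptic estimate bounds $|uf(1)|$ by a constant times the supremum of $|f|+|\Delta^kf|$ on a fixed compact neighborhood of $1$. Apply it to $f(y)=\lr{\pi(gy)v,\tilde v}$. We have
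$$\Delta^kf(y)=\lr{\pi(gy)v,(\Omega+2-2\lr\tau^2)^k\tilde v},$$
and the finitely many functionals $\Omega^i\tilde v$, $i\le k$, are continuous for $p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ds}]
Throughout this proof all notation refers to the group $M$, which has compact center. Up to conjugacy there are only finitely many such groups in $G$. We may assume that $M$ is not compact and that $\|z\|=1$.

For $X\in\mathfrak m$ we have $\|Xz\|\le CT$, because $\Omega$ acts by a scalar. The $K$-translates of $z$, or of $Xz$, span a space of dimension at most $CT^c$. So the estimate of Cowling, Haagerup and Howe \cite{CHH} gives, for a fixed $K$-finite $\tilde z'$ and dominant $a\in A_0$,
\begin{equation}\label{chh}
|\lr{\sigma(a)z,\tilde z'}|+|\lr{\sigma(a)Xz,\tilde z'}|\le CT^ca^{-\rho}(1+|\log a|)^c .
\end{equation}

Let $H_i$ be the basis of $\liea_0$ dual to the simple roots, and let $\lien_i$ be the nilradical of the corresponding maximal parabolic subalgebra. By the Casselman--Osborne theorem, the eigenvalues of $H_i$ on $\tilde\sigma/\lien_i\tilde\sigma$ have the form $\rho(H_i)+\Lambda(H_i)$, where $\Lambda$ represents the infinitesimal character of $\tilde\sigma$. By Casselman's criterion for square integrability, $\re\Lambda(H_i)>0$ (see \cite{M} and \cite[5.1]{W}).

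The values on coroots of the infinitesimal characters of discrete series are rational, with denominators bounded in terms of $M$. Also $H_i$ is a rational combination of coroots. Hence $\Lambda(H_i)\ge2\epsilon$, where $0<\epsilon<1/2$ {\em does not depend on $\sigma$}.

Write $a=\exp\sum t_jH_j$, choose $i$ with $t_i$ maximal, and put $a'=\exp\sum_{j\ne i}t_jH_j$. Let
$$f(t)=\lr{\sigma(\exp(tH_i)a')z,\tilde z'},$$
and let $\varphi$ be the minimal polynomial of $-H_i$ on $\tilde\sigma/\lien_i\tilde\sigma$. Its roots are at most $-\rho(H_i)-2\epsilon$. The vector $\varphi(-H_i)\tilde z'$ is a sum of vectors $X\tilde z''$, with root vectors $X\in\lien_i$. Moving $X$ over to $z$ gains a factor $e^{-t}$. So \eqref{chh} gives
$$|\varphi(\partial_t)f(t)|\le Be^{-(\rho(H_i)+\epsilon)t},\qquad B=CT^c(a')^{-\rho}(1+|\log a'|)^c,$$
and the Cauchy data of $f$ at $0$ are bounded by $B$ as well. By Lemma \ref{ode}, $|f(t)|\le CBe^{-(\rho(H_i)+\epsilon)t}$. Taking $t=t_i$, we conclude that
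$$|\lr{\sigma(a)z,\tilde z'}|\le CT^ca^{-\rho}\|a\|^{-1/c}.$$

Apply this to the $K$-translates of $z$, with $\tilde z'$ running over a basis of the span of the $K$-translates of $\tilde z$. Integration in polar coordinates gives
$$\int_{\|m\|>R}|\lr{\sigma(m)z,\tilde z}|^2\,dm\le CT^cR^{-1/c}.$$
By the Schur orthogonality relations, the integral over all of $M$ is a positive constant independent of $z$. For a suitable $R=CT^c$, at least half of it comes from the set $\|m\|\le R$, whose volume is at most $CR^c$. Therefore
$$1\le CR^{2d+c}\sup_{m\in M}\|m\|^{-2d}|\lr{\sigma(m)z,\tilde z}|^2,$$
and the lemma follows.
\end{proof}

\begin{thebibliography}{BGKKS}

\bibitem[A]{A} J. Arthur, {\em A theorem on the Schwartz space of a reductive Lie group}, Proc. Nat. Acad. Sci. U.S.A. 72 (1975), 4718--4719.

\bibitem[BGKKS]{BGKKS} J. Bernstein, P. Ganguly, B. Kr\"otz, J. Kuit and E. Sayag, {\em On norms on Harish-Chandra modules}, preprint, 2025.

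\bibitem[BK]{BK} J. Bernstein and B. Kr\"otz, {\em Smooth Fr\'echet globalizations of Harish-Chandra modules}, Israel J. Math. 199 (2014), 45--111.

\bibitem[BW]{BW} A. Borel and N. Wallach, {\em Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, Amer. Math. Soc., 2000.

\bibitem[C]{C} W. Casselman, {\em Canonical extensions of Harish-Chandra modules to representations of $G$}, Canad. J. Math. 41 (1989), 385--438.

\bibitem[CHH]{CHH} M. Cowling, U. Haagerup and R. Howe, {\em Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.

\bibitem[GPT]{GPT} F. A. Gr\"unbaum, I. Pacharoni and J. Tirao, {\em Matrix valued spherical functions associated to the three dimensional hyperbolic space}, Internat. J. Math. 13 (2002), 727--784.

\bibitem[HC]{HC} Harish-Chandra, {\em Harmonic analysis on real reductive groups III}, Ann. of Math. 104 (1976), 117--201.

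\bibitem[HS]{HS} H. Hecht and W. Schmid, {\em Characters, asymptotics and $\lien$-homology of Harish-Chandra modules}, Acta Math. 151 (1983), 49--151.

\bibitem[Kn]{Kn} A. W. Knapp, {\em Representation theory of semisimple groups}, Princeton Univ. Press, 1986.

\bibitem[M]{M} D. Mili\v ci\'c, {\em Asymptotic behavior of matrix coefficients of the discrete series}, Duke Math. J. 44 (1977), 59--88.

\bibitem[VW]{VW} D. Vogan and N. Wallach, {\em Intertwining operators for real reductive groups}, Adv. Math. 82 (1990), 203--243.

\bibitem[W]{W} N. Wallach, {\em Real reductive groups I, II}, Academic Press, 1988, 1992.

\end{thebibliography}
\end{document}
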